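\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\fr}{\operatorname{Fr}}
\newcommand{\mult}{\operatorname{Mult}}
\newcommand{\MED}{\operatorname{MED}}
\newcommand{\step}[1]{\par\medskip\emph{#1.}\enspace\ignorespaces}

\title{Counting numerical semigroups with containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

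\begin{abstract}
In 2022, Li determined, up to a subexponential factor, the number of numerical semigroups with Frobenius number $f$ and multiplicity $m$ in each range $(q-1)m<f<qm$ with $q\geq 3$. We give a short, self-contained proof. After recording $O(f^{2/3})$ gaps and elements of a semigroup, only about $f/2$ integers remain undecided, and the theorem follows by sorting these modulo $m$. The argument needs no Kunz coordinates, graph homomorphism inequalities, or induction on $q$, and its error term is explicit and uniform in $q$. It also gives a quick proof of Li's estimate for semigroups of maximal embedding dimension.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{numerical semigroup} is a set $\Lambda\subseteq\NN_0$ that contains $0$, is closed under addition, and omits only finitely many nonnegative integers, called its \emph{gaps}; see~\cite{rosales} for background. The largest gap is the \emph{Frobenius number} $f$, and the smallest nonzero element is the \emph{multiplicity} $m$. Following Eliahou and Fromentin~\cite{ef}, we call $q=\ceil{(f+1)/m}$ the \emph{depth}. As $m$ never divides $f$, the depth equals $q$ exactly when $(q-1)m<f<qm$.

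Backelin~\cite{backelin} showed in 1990 that the number of numerical semigroups with Frobenius number $f$ has order $2^{f/2}$, and Zhai~\cite{zhai} later found the asymptotic number with a given number of gaps. In both counts, semigroups of depth at most $3$ predominate. Bacher~\cite{bacher} and Zhu~\cite{zhu} bounded the contribution of larger depths to the second count. For the first, Li~\cite{li} found the exact growth rate at every depth. Write $N(f,m)$ for the number of numerical semigroups with Frobenius number $f$ and multiplicity $m$, and put $c_q:=\sqrt{\floor{(q+2)^2/4}}$.

\begin{theorem}[Li~\cite{li}]\label{thm:li}
For fixed $q\geq3$ and $(q-1)m<f<qm$, we have
\[N(f,m)=\left(c_q^{\alpha}c_{q-1}^{1-\alpha}\right)^{m+o(m)},\qquad\text{where }\alpha:=f/m-(q-1).\]
\end{theorem}

The difficulty lies in the upper bound. Li's proof, which builds on Zhu's method and is the only one we know of, encodes a semigroup by its Kunz word and inducts on $q$. The word is cut into blocks, and there are two cases according to whether some block has many maximal letters. If one does, the constraints on either side of the last such block are expressed as graphs. These are modified to be regular, and Zhao's inequality for graph homomorphisms~\cite{zhao} is applied to each.

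In this paper, we replace these steps by one elementary lemma. We prove the theorem in the following explicit form, without appealing to any outside result.

\begin{theorem}\label{thm:main}
Let $q\geq3$ and $(q-1)m<f<qm$, and put $\alpha:=f/m-(q-1)$. Then
\[q^{-2}\;\leq\;\frac{N(f,m)}{\left(c_q^{\alpha}c_{q-1}^{1-\alpha}\right)^{m}}\;\leq\; f^{4f^{2/3}}.\]
\end{theorem}

For fixed $q$, both bounds are $e^{o(m)}$ uniformly in $f$. Since $c_q^\alpha c_{q-1}^{1-\alpha}\geq c_2=2$, Theorem~\ref{thm:li} follows.

We also recover Li's enumerative corollaries. Let $\fr_q(f)$ and $\mult_q(m)$ count the semigroups of depth $q$ with Frobenius number $f$ and with multiplicity $m$, respectively. Let $\MED(f)$ count the semigroups of maximal embedding dimension with Frobenius number $f$; Li's estimate for it settled a conjecture of Singhal~\cite{singhal}.

\begin{corollary}[Li~\cite{li}]\label{cor:depth}
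For fixed $q\geq3$, we have $\fr_q(f)=c_{q-1}^{f/(q-1)+o(f)}$ and $\mult_q(m)=c_q^{m+o(m)}$.
\end{corollary}

\begin{corollary}[Li~\cite{li}]\label{cor:med}
We have $\MED(f)=2^{f/3+o(f)}$.
\end{corollary}

Our proof has two parts. First, a few gaps and elements of $\Lambda$ determine whether $x\in\Lambda$ for all $x$ outside a \emph{container} $C$ of size at most $f/2+o(f)$. This part does not involve $m$ or $q$. Second, a residue class modulo $m$ with $n$ elements in $C$ can be filled in at most $n+1$ ways. The product of these numbers is largest when $C$ is spread evenly among the classes, as it is for the interval $(f/2,f]$, and this interval also gives the lower bound. Thus we never need to know where the container lies, only how large it is.

The container method goes back to Kleitman and Winston~\cite{kw}. The construction and double count in Lemma~\ref{lem:container} are adapted from Sapozhenko's argument for independent sets in regular graphs~\cite{sapozhenko}. Fixing a few extreme elements to create a regular graph of constraints is the device Alon~\cite{alon} used to count sum-free sets; see Samotij's survey~\cite{samotij} for both. The idea of using several large gaps at once appears, in terms of Kunz words, in~\cite{bacher,zhu,li}, and our lower bound uses Li's family of semigroups. What we add is that containers can be built on the integers from the largest gaps, wherever those gaps lie, and that the size of a container alone gives the sharp count.

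\subsection*{Outline}
Section~\ref{sec:defs} counts the ways to fill a container and rewrites the constants $c_q$. Section~\ref{sec:main} constructs the containers and proves Theorem~\ref{thm:main}. We deduce the corollaries in Section~\ref{sec:count} and close with two questions in Section~\ref{sec:future}.

\section{Closed subsets and the constants $c_q$}\label{sec:defs}

We write $[n]=\{1,\dots,n\}$ and $X\pm Y=\{x\pm y: x\in X,\ y\in Y\}$, and $\#X$ is the size of $X$.

\subsection{Closed subsets}

\begin{definition}
Let $C$ be a finite set of integers. A subset $S\subseteq C$ is \emph{$m$-closed in $C$} if $(S+m\NN_0)\cap C=S$.
\end{definition}

If a numerical semigroup $\Lambda$ contains $m$, then $\Lambda\cap C$ is $m$-closed in $C$. A subset is $m$-closed exactly when it consists of a final segment, possibly empty, of each residue class of $C$ modulo $m$. So if $C$ has $n_r$ elements congruent to $r$, the number of its $m$-closed subsets is
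\begin{equation}\label{eq:product}
P_m(C):=\prod_{r=0}^{m-1}(n_r+1).
\end{equation}

\subsection{The constants $c_q$}

We estimate this product by comparing $n+1$ with a geometric sequence.

\begin{lemma}\label{lem:constants}
Given $q\geq3$, set $a:=\ceil{q/2}$, $\rho:=1+1/a$, and $\beta:=a\rho^{1-a}$.
\begin{itemize}
\item[(i)] For all $n\in\NN_0$ we have $n+1\leq\beta\rho^n$, with equality for $n\in\{a-1,a\}$.
\item[(ii)] For $p\in\{q-1,q\}$ we have $c_p=\beta\rho^{p/2}$. Hence, if $\alpha=f/m-(q-1)$, then
\[\left(c_q^{\alpha}c_{q-1}^{1-\alpha}\right)^m=\beta^m\rho^{f/2}.\]
\end{itemize}
\end{lemma}

\begin{proof}
The convex function $\beta\rho^x$ agrees with the linear function $x+1$ at $x=a-1$ and $x=a$, so it is at least $x+1$ outside the open interval $(a-1,a)$. This gives (i). For (ii), note that $2a-2\leq p\leq 2a$, so $\floor{p/2}$ and $\ceil{p/2}$ lie in $\{a-1,a\}$. By (i),
\[c_p^2=(\floor{p/2}+1)(\ceil{p/2}+1)=\beta^2\rho^{p}.\]
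Therefore $c_q^\alpha c_{q-1}^{1-\alpha}=\beta\rho^{(q-1+\alpha)/2}=\beta\rho^{f/(2m)}$.
\end{proof}

\begin{example}
For $q=3$ and $q=4$, the main term in Theorem~\ref{thm:main} is $(4/3)^m(3/2)^{f/2}$.
\end{example}

\section{Semigroups of fixed depth}\label{sec:main}

\subsection{The container lemma}

A gap minus a smaller element of $\Lambda$ is again a gap. We use this to produce many gaps from little information.

\begin{lemma}\label{lem:container}
For each $f\geq2$ there is a family of at most $f^{3f^{2/3}}$ pairs $(A,C)$ of subsets of $\NN_0$, each with $\#C\leq f/2+f^{2/3}$, such that every numerical semigroup $\Lambda$ with Frobenius number $f$ satisfies $A\subseteq\Lambda\subseteq A\cup C$ for some pair in the family.
\end{lemma}

\begin{proof}
Put $s:=\floor{f^{1/3}}$, so that $s^2\leq f^{2/3}$ and $f/s\leq2f^{2/3}$. Since $x$ and $f-x$ are never both in $\Lambda$, there are at least $(f+1)/2\geq s^2$ gaps. Let $D$ consist of the $s^2$ largest gaps, and let $d:=\min D$. Choose $T\subseteq\Lambda\cap[d-1]$ to maximize
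\[\#(D-T)-s\cdot\#T.\]
Put $B:=D-T$, which is a subset of $[f]$, and define
\[A:=\{0\}\cup\bigl(\{d,d+1,\dots\}\setminus D\bigr),\qquad
C:=\bigl\{x\in[d-1]\setminus B:\ \#\bigl((D-x)\setminus B\bigr)\leq s\bigr\}.\]
We show that the pairs $(A,C)$ arising in this way form a suitable family.

\step{Containment} By the choice of $D$, we have $A=\Lambda\setminus[d-1]$. Let $x\in\Lambda\cap[d-1]$. Then $x\notin B$, since otherwise $x+t$ would be a gap for some $t\in T\subseteq\Lambda$. Adding $x$ to $T$ enlarges $D-T$ by $\#((D-x)\setminus B)$ elements, and this number is at most $s$ by the choice of $T$. So $x\in C$.

\step{Number of pairs} The pair $(A,C)$ is determined by $D$ and $T$. Comparing $T$ with the empty set gives $s\cdot\#T\leq\#B\leq f$. Thus $T$ is a subset of $[f-1]$ of size at most $f/s$, and can be listed, padded with zeros, in $\floor{f/s}$ entries from $\{0,\dots,f-1\}$. So there are at most $f^{s^2}f^{f/s}\leq f^{3f^{2/3}}$ possibilities for $(D,T)$.

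\step{Size of $C$} Count the pairs $(x,y)\in C\times B$ with $x+y\in D$. Each $x\in C$ occurs in at least $s^2-s$ of them, and each $y\in B$ occurs in at most $s^2$. Hence $\#B\geq(1-1/s)\,\#C\geq\#C-f/s$. As $B$ and $C$ are disjoint subsets of $[f]$, we get $2\,\#C-f/s\leq f$, so $\#C\leq f/2+f^{2/3}$.
\end{proof}

\subsection{Filling the containers}

\begin{proposition}\label{prop:upper}
Suppose that $1\leq\rho\leq2$ and that $n+1\leq\beta\rho^n$ for all $n\in\NN_0$. Then for $f\geq2$ and $m\geq1$, at most $f^{4f^{2/3}}\beta^m\rho^{f/2}$ numerical semigroups with Frobenius number $f$ contain $m$.
\end{proposition}

\begin{proof}
Fix a pair $(A,C)$ from Lemma~\ref{lem:container}. A semigroup $\Lambda$ with $m\in\Lambda$ and $A\subseteq\Lambda\subseteq A\cup C$ is determined by $\Lambda\cap C$, which is $m$-closed in $C$. By~\eqref{eq:product} and $\rho\leq 2\leq f$, the number of such $\Lambda$ is at most
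\[P_m(C)\leq\beta^m\rho^{\#C}\leq f^{f^{2/3}}\beta^m\rho^{f/2}.\]
Now sum over the pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a$, $\rho$, and $\beta$ from Lemma~\ref{lem:constants}. By part (ii) of that lemma, we must compare $N(f,m)$ with $\beta^m\rho^{f/2}$.

\step{Lower bound} Let $I$ be the set of integers in $(f/2,f]$. From $(q-1)m<f<qm$ we get $(a-1)m\leq\#I=\ceil{f/2}\leq am$. As $I$ is an interval, it has $a-1$ or $a$ elements in each residue class modulo $m$. So equality holds in Lemma~\ref{lem:constants}(i) for every class, and $P_m(I)=\beta^m\rho^{\#I}\geq\beta^m\rho^{f/2}$. At least $P_m(I)/(a+1)^2\geq P_m(I)/q^2$ of the $m$-closed subsets $S$ of $I$ avoid the residue classes of $0$ and $f$. For each of these, put
\[\Lambda:=m\NN_0\cup S\cup\{f+1,f+2,\dots\}.\]
Then $\Lambda+m\subseteq\Lambda$, and any two elements of $\Lambda\setminus m\NN_0$ have sum greater than $f$. So $\Lambda$ is a numerical semigroup. Its Frobenius number is $f$, since $m\nmid f$ and $f\notin S$, and its multiplicity is $m$, since $m<f/2$. Different sets $S$ give different semigroups, so $N(f,m)\geq q^{-2}\beta^m\rho^{f/2}$.

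\step{Upper bound} By Lemma~\ref{lem:constants}(i) and Proposition~\ref{prop:upper}, we have $N(f,m)\leq f^{4f^{2/3}}\beta^m\rho^{f/2}$.
\end{proof}

\section{Counting by a single invariant}\label{sec:count}

\subsection{Fixed depth}

\begin{proof}[Proof of Corollary~\ref{cor:depth}]
Taking $n=0$ in Lemma~\ref{lem:constants}(i) shows that $\beta\geq1$, so the main term $\beta^m\rho^{f/2}$ is nondecreasing in both $m$ and $f$. For a given large $f$, at most $f$ values of $m$ satisfy $(q-1)m<f<qm$. The largest is $f/(q-1)+O(1)$, and there the main term is within a bounded factor of $(\beta\rho^{(q-1)/2})^{f/(q-1)}=c_{q-1}^{f/(q-1)}$. For a given $m\geq2$, there are $m-1$ values of $f$. The largest is $qm-1$, where the main term is $c_q^m\rho^{-1/2}$. Summing the bounds of Theorem~\ref{thm:main} gives both estimates.
\end{proof}

\subsection{MED semigroups}

A semigroup $\Lambda$ of multiplicity $m$ has \emph{maximal embedding dimension} (is \emph{MED}) if it has $m$ minimal generators. This means that the least nonzero element of each residue class modulo $m$ is not a sum of two nonzero elements. Equivalently, $\Lambda':=(\Lambda\setminus\{0\})-m$ is closed under addition. For $m<f$, the map $\Lambda\mapsto\Lambda'$ is therefore a bijection from the MED semigroups with multiplicity $m$ and Frobenius number $f$ to the semigroups with Frobenius number $f-m$ that contain $m$. Its inverse is $\Lambda'\mapsto\{0\}\cup(m+\Lambda')$. This correspondence is standard~\cite{rosales,singhal}, and the lower bound below is due to Singhal~\cite{singhal}.

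\begin{proof}[Proof of Corollary~\ref{cor:med}]
For the lower bound, let $f$ be large, and put $m:=\floor{f/3}+1$ and $f':=f-m$, so that $f'/2<m<f'$. For any set $S$ of integers in $(f'/2,f')$ with $m\in S$, the set $\{0\}\cup S\cup\{f'+1,f'+2,\dots\}$ is a semigroup with Frobenius number $f'$ that contains $m$. There are $2^{f/3-O(1)}$ choices of $S$.

For the upper bound, note that $n+1\leq2^{(1+2n)/3}$ for all $n\in\NN_0$. This is immediate for $n\leq2$, and it persists because $(n+2)/(n+1)\leq4/3<2^{2/3}$ for $n\geq2$. Apply Proposition~\ref{prop:upper} with $\beta=2^{1/3}$ and $\rho=2^{2/3}$. For each $m\leq f-2$, the number of MED semigroups with multiplicity $m$ and Frobenius number $f$ is at most
\[f^{4f^{2/3}}\,2^{m/3}\,2^{(f-m)/3}=f^{4f^{2/3}}\,2^{f/3}.\]
At most two semigroups with Frobenius number $f$ have $m\geq f-1$. Summing over $m$ completes the proof.
\end{proof}

\section{Future directions}\label{sec:future}

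\subsection{The subexponential factor}

Theorem~\ref{thm:main} does not settle Li's question about the true order of the ratio it bounds. We have not optimized the factor $f^{4f^{2/3}}$; in discussing the case $f=3m-1$, Li~\cite[\S6]{li} mentions finer upper bounds of the shape $m^{O(\sqrt m)}$. Is the ratio bounded by a polynomial in $m$ when $q$ is fixed? A proof would have to avoid paying separately for every choice of $D$ and $T$.

\subsection{Counting by genus}

Lemma~\ref{lem:container} applies equally when semigroups are counted by their number of gaps, or \emph{genus}. In that setting the size of a container is no longer enough, because the integers outside it also contribute to the genus. Can the positions of the containers be controlled well enough to improve Zhu's bound~\cite{zhu} on the number of semigroups of given genus and depth at least $4$?

\end{document}
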